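\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The domains on which first-order differences measure Triebel-Lizorkin fractional smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the domains $\Omega\subset\R^d$ on which the first-order differences of the derivatives of order $\lfloor s\rfloor$ give an equivalent norm for the Triebel-Lizorkin space $F^s_{p,q}(\Omega)$. The result holds in every dimension, for every non-integer $s>1$ and $1<p<\infty$, with no assumption on the topology or on the boundary. The condition is measure density together with an inequality between three scales, and it does not involve $q$. For $1<s<2$ it is a lower bound for classical $p$-capacities in the neighborhoods of $\Omega$. If in addition $sp>d$, it only has to be tested on pairs of points.
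\end{abstract}

\section{Introduction}

Let $d\in\mathbb N$, $s>0$, $1<p<\infty$ and $1\le q\le\infty$. The Triebel-Lizorkin space $F^s_{p,q}$ consists of the functions $f$ on $\R^d$ whose Littlewood-Paley pieces $f_j$ satisfy
$$\norm{f}_{F^s_{p,q}}:=\norm{\norm{\{2^{js}f_j\}_{j\geq0}}_{\ell^q}}_{L^p}<\infty,$$
see \cite{Tri83}. On a domain $\Omega$, that is, a connected open set, $F^s_{p,q}(\Omega)$ is the space of restrictions, with the norm
$$\norm{f}_{F^s_{p,q}(\Omega)}:=\inf\left\{\norm{V}_{F^s_{p,q}}:V|_\Omega=f\right\}.$$
This quantity cannot be computed without leaving $\Omega$. If $s=k+\sigma$ with $k$ an integer and $0<\sigma<1$, the usual substitute is
$$\norm{f}_{A^s_{p,q}(\Omega)}:=\norm{f}_{W^{k,p}(\Omega)}+\sum_{|\alpha|=k}\left(\int_\Omega\left(\int_\Omega\frac{|D^\alpha f(x)-D^\alpha f(y)|^q}{|x-y|^{\sigma q+d}}\,dy\right)^{\frac pq}dx\right)^{\frac1p},$$
with an essential supremum in $y$ if $q=\infty$. For $q=p$ this is the Sobolev-Slobodeckij norm. When $\sigma>\frac dp-\frac dq$ the two norms are equivalent on $\R^d$ (see \cite{PS17} and \cite[Corollary 1.1]{Pra19}). Hence
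\begin{equation}\label{eqEasy}
\norm{f}_{A^s_{p,q}(\Omega)}\lesssim\norm{f}_{F^s_{p,q}(\Omega)}
\end{equation}
on every domain. The reverse inequality was proven for uniform domains by Prats and Saksman \cite{PS17} when $k=0$, and by Prats \cite{Pra19} for all $k$.

For which domains does the reverse inequality hold? When $0<s<1$ and $q=p$, Zhou \cite{Zho15} showed that the answer is the \emph{measure density condition}
\begin{equation}\label{eqDensity}
|\Omega\cap B(x,r)|\geq c_0r^d\qquad\text{for all }x\in\Omega\text{ and }0<r\le1,
\end{equation}
see also \cite{HIT16}. When $s>1$ this condition is not enough, and the published results that we know of give sufficient conditions only. In this paper we answer the question for $s>1$. From now on
\begin{equation}\label{eqIndices}
s=k+\sigma,\quad k\geq1,\quad 0<\sigma<1,\quad 1<p<\infty,\quad 1\le q\le\infty,\quad \sigma>\tfrac dp-\tfrac dq.
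\end{equation}

Let $\D_j$ be the family of half-open dyadic cubes of side-length $2^{-j}$ that meet $\Omega$, and let $\D:=\bigcup_{j\geq0}\D_j$. We write $\D_j(U)$ for the cubes of $\D_j$ contained in $U$, and $\wt Q:=3Q\cap\Omega$. Let $\mathcal P^n$ denote the polynomials of degree at most $n$, and set
$$E(u,Q):=\inf_{P\in\mathcal P^{k-1}}\norm{u-P}_{L^p(\wt Q)},\qquad N_j(u,U):=2^{js}\Bigg(\sum_{Q\in\D_j(U)}E(u,Q)^p\Bigg)^{\frac1p}.$$
The degree $k-1$ is one less than the degree used to measure smoothness $s$. For this reason $N_j(u,U)$ grows like $2^{j\sigma}$ when $u$ is a typical smooth function.

\begin{definition}
For $m\geq1$, let $\theta_m=\theta_m(\Omega,s,p)$ be the least constant such that
\begin{equation}\label{eqThree}
N_{i+m}(u,R)\le\theta_m\big(N_i(u,R)+N_{i+2m}(u,2R)\big)
\end{equation}
for all $i\geq0$, $R\in\D_i$ and $u\in L^p(\wt R)$.
\end{definition}

\begin{theorem}\label{theoMain}
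Let $\Omega\subset\R^d$ be a domain and assume \eqref{eqIndices}. The following are equivalent:
\begin{enumerate}
\item[(a)] $\norm{\cdot}_{A^s_{p,q}(\Omega)}$ is an equivalent norm on $F^s_{p,q}(\Omega)$.
\item[(b)] $\Omega$ satisfies \eqref{eqDensity} and $\inf_m\theta_m=0$.
\item[(c)] $\Omega$ satisfies \eqref{eqDensity} and $\theta_m\le C2^{-\varepsilon m}$ for some $C,\varepsilon>0$ and all $m$.
\end{enumerate}
\end{theorem}

Thus, beyond measure density, the only obstruction is a function for which $N_j$ has a peak or a long plateau. An inward cusp in the plane produces a peak: locally, the indicator of one side has $N_j=0$ once $2^{-j}$ is small compared with the width of the gap. If $\Omega$ touches itself like a double cone, the indicator of one cone has $N_j\approx2^{j(s-d/p)}$ near the vertex, which is a plateau when $sp=d$.

\begin{corollary}\label{coroStable}
Property (a) does not depend on the admissible index $q$. For fixed $p$ and $q$, the non-integer values of $s>1$ which satisfy \eqref{eqIndices} and (a) form an open set.
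\end{corollary}

For $1<s<2$ the condition can be written in terms of curve families. Let $\Omega_\delta$ be the open $\delta$-neighborhood of $\Omega$. For disjoint compact subsets $K_0,K_1$ of an open set $U$, let
$$\capa_p(K_0,K_1;U):=\inf\left\{\int_U|\nabla w|^p:\ w\in\operatorname{Lip}_{loc}(U),\ w|_{K_0}\le0,\ w|_{K_1}\geq1\right\}.$$
This is the $p$-modulus of the curves that join $K_0$ to $K_1$ in $U$.

\begin{theorem}\label{theoCapacity}
Let $1<s<2$. Property (a) holds if and only if $\Omega$ satisfies \eqref{eqDensity} and there are $C,\varepsilon>0$ such that
\begin{multline}\label{eqCapacity}
\frac{\left|\left\{(x,y)\in K_0\times K_1:\ x,y\in\frac12B,\ |x-y|<r\right\}\right|}{r^{d+sp}}\\
\le C\left(\frac\delta r+\frac r\rho\right)^\varepsilon\left(\frac{\capa_p(K_0,K_1;\Omega_\delta\cap B)}{\delta^{\sigma p}}+\frac{|\Omega\cap B\setminus K_0|}{\rho^{sp}}\right)
\end{multline}
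for all $0<\delta<r<\rho\le1$, all balls $B$ of radius $\rho$ centered in $\Omega$, and all disjoint compact sets $K_0,K_1\subset\Omega\cap B$.
\end{theorem}

In words, if two parts of $\Omega$ come close to each other, then either they are joined by many curves that stay near $\Omega$, or their contact is sparse. When $sp>d$ no contact is sparse enough, and the criterion becomes simpler.

\begin{theorem}\label{theoPoints}
Let $1<s<2$ and $sp>d$. Property (a) holds if and only if $\Omega$ satisfies \eqref{eqDensity} and there are $t<s$, $L\geq2$ and $c>0$ such that
\begin{equation}\label{eqPoints}
\capa_p\left(\overline B(x,\tfrac\delta2),\overline B(y,\tfrac\delta2);\ \Omega_\delta\cap B(x,L|x-y|)\right)\geq c\,\delta^{(t-1)p}|x-y|^{d-tp}
\end{equation}
for all $x,y\in\Omega$ and $0<\delta<|x-y|\le1/L$.
\end{theorem}

We say that $\Omega$ has \emph{chains of dimension} $D\geq1$ if there is $L$ with the following property. Whenever $x,y\in\Omega$ and $0<\delta<|x-y|\le1/L$, one can go from $x$ to $y$ through points of $\Omega\cap B(x,L|x-y|)$ in at most $L(|x-y|/\delta)^D$ steps of length at most $\delta$. Quasiconvex domains have chains of dimension $1$.

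\begin{corollary}\label{coroChains}
Let $1<s<2$ and let $\Omega$ satisfy \eqref{eqDensity}. If $\Omega$ has chains of dimension $D$ and $sp>d+D(p-1)$, then (a) holds. If (a) holds and $sp>d$, then $\Omega$ has chains of some dimension $D<s$. In particular, (a) holds for all large $p$ if and only if $\Omega$ has chains of dimension less than $s$.
\end{corollary}

The sufficiency in Theorem \ref{theoMain} comes from an estimate for the Whitney-type extension operator $\Lambda_k$ of Shvartsman \cite{Shv06}. This estimate also removes small losses of smoothness.

\begin{theorem}\label{theoExtension}
Let $\Omega$ satisfy \eqref{eqDensity}. There is $\theta_*=\theta_*(d,s,p,c_0)>0$ such that, if $\theta_m\le\theta_*$ for some $m$, then there is $t<s$ with
$$\norm{\Lambda_kf}_{F^s_{p,q}}\lesssim\norm{f}_{A^s_{p,q}(\Omega)}\qquad\text{for every }f\in A^s_{p,q}(\Omega)\cap F^t_{p,q}(\Omega).$$
\end{theorem}

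\begin{corollary}\label{coroEquality}
The sets $A^s_{p,q}(\Omega)$ and $F^s_{p,q}(\Omega)$ coincide if and only if (b) holds and $A^s_{p,q}(\Omega)\subset F^t_{p,q}(\Omega)$ for every $t<s$.
\end{corollary}

We do not give a geometric description of the inclusion in Corollary \ref{coroEquality}. The appendix shows that it does not follow from (b), and that the equality of the two sets is not a local property of the boundary. We do not treat $p=1$ either.

Intrinsic norms built from polynomial approximation or differences of higher order were obtained by Seeger \cite{See89} on uniform domains and by Shvartsman \cite{Shv06} under \eqref{eqDensity} alone. These norms do not use the derivatives of $f$, and so they are not sensitive to how $\Omega$ is connected. For integer smoothness, extension domains are studied in \cite{Jon81,HKT08,MM26}, with geometric characterizations for simply connected planar domains in \cite{SZ16,KRZ25}. Capacity conditions in that setting go back at least to \cite{GM85,Kos90}. Here the capacities are taken in $\Omega_\delta$ and may degenerate like a power of $\delta$, much like the conductance constants of \cite{Kig23}.

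Several ideas in the proofs are borrowed. The splitting of $\nabla^k\Lambda_kf$ into $\Lambda_0\nabla^kf$ and an error term comes from \cite{Pra19}. Inequality \eqref{eqThree} is similar in spirit to the three-annulus lemma of \cite{Sim85}. We also use Widman's hole-filling \cite{Wid71} and Maz'ya's truncation method \cite{Maz11}.

Section \ref{secDensity} collects the basic estimates and shows that (a) forces measure density. Section \ref{secExtension} proves Theorem \ref{theoExtension}. Section \ref{secTest} builds the test functions that give the necessity of (c). The remaining statements are proven in Section \ref{secMain}.

We write $X\lesssim Y$ when $X\le CY$ and $C$ depends only on $\Omega$ and the indices. Inside the proofs, a dependence on $m$ is displayed as $C_m$. The mean of $h$ on a set $U$ is $h_U$.

\section{Domains with measure density}\label{secDensity}

If $\Omega$ satisfies \eqref{eqDensity}, then $|\partial\Omega|=0$ by the Lebesgue differentiation theorem, and $|\wt Q|\approx|Q|$ for $Q\in\D$. We will use the Remez inequality \cite[Proposition 3.1]{Shv06}: if $S$ is a cube, $U\subset S$ and $|U|\approx|S|$, then
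\begin{equation}\label{eqRemez}
\sup_S|\nabla^nP|\lesssim\ell(S)^{-n-d/p}\norm{P}_{L^p(U)}\qquad\text{for }P\in\mathcal P^k.
\end{equation}
The Poincar\'e inequality on the cube $3Q$ gives
\begin{equation}\label{eqPoincare}
E(V,Q)\lesssim\ell(Q)^k\norm{\nabla^kV}_{L^p(3Q)}\qquad\text{for }V\in W^{k,p}(3Q).
\end{equation}
Let $R\in\D_i$ and $j\geq i$. The cubes $3Q$ with $Q\in\D_j(2R)$ lie in $3R$ and have bounded overlap, so
\begin{equation}\label{eqTrivial}
N_j(u,2R)\lesssim2^{(j-i)s}N_i(u,R).
\end{equation}

We need four standard facts on $\R^d$. The first two are the lifting property \cite[Section 2.3.8]{Tri83} and a consequence of $B^\sigma_{p,1}\subset F^\sigma_{p,q}$:
\begin{gather}
\norm{V}_{F^s_{p,q}}\approx\norm{V}_{L^p}+\norm{\nabla^kV}_{F^\sigma_{p,q}},\label{eqLifting}\\
\norm{h}_{F^\sigma_{p,q}}\lesssim2^{j\sigma}\left(\norm{h}_{L^p}+2^{-j}\norm{\nabla h}_{L^p}\right)\qquad\text{for }j\geq0.\label{eqOneScale}
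\end{gather}
The third is a case of the atomic decomposition \cite[Section 1.5]{Tri06}. Let $\{W\}$ be disjoint dyadic cubes of bounded size, and let $a_W\in C^1_c(2W)$ satisfy $|a_W|+\ell(W)|\nabla a_W|\le\lambda_W\ell(W)^\sigma$. Then
\begin{equation}\label{eqAtoms}
\Big\|\sum_Wa_W\Big\|_{F^\sigma_{p,q}}^p\lesssim\sum_W\lambda_W^p|W|.
\end{equation}
The fourth concerns the sharp maximal function $G^\sharp(x):=\sup_{S\ni x}\ell(S)^{-\sigma}\fint_S|G-G_S|$, where $S$ runs over all cubes. It satisfies $\|G^\sharp\|_{L^p}\lesssim\norm{G}_{F^\sigma_{p,\infty}}\lesssim\norm{G}_{F^\sigma_{p,q}}$, see \cite[Section 1]{Shv06}.

\begin{lemma}\label{lemMaximal}
Let $0<\sigma<1$, $1<p<\infty$, $1\le q\le\infty$ and $G\in F^\sigma_{p,q}$.
\begin{enumerate}
\item If $1\le p_1\le p_2\le\infty$, $p_1<\infty$ and $\sigma>\frac d{p_1}-\frac d{p_2}$, then every cube $S$ satisfies
\begin{equation}\label{eqSobolev}
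\norm{G-G_S}_{L^{p_2}(S)}\lesssim\ell(S)^{\sigma+\frac d{p_2}-\frac d{p_1}}\|G^\sharp\|_{L^{p_1}(S)}.
\end{equation}
\item If \eqref{eqDensity} holds, there is $g$ with $\norm{g}_{L^p}\lesssim\norm{G}_{F^\sigma_{p,q}}$ such that
\begin{equation}\label{eqBeta}
\beta(Q):=\ell(Q)^{-\sigma}\|G-G_{\wt Q}\|_{L^p(3Q)}\le|Q|^{1/p}\inf_{3Q}g\qquad\text{for }Q\in\D.
\end{equation}
\item If \eqref{eqDensity} holds and $G=0$ on $\Omega$, then
\begin{equation}\label{eqHardy}
\sum_{Q\in\D}\ell(Q)^{-\sigma p}\norm{G}_{L^p(3Q)}^p\lesssim\norm{G}_{F^\sigma_{p,q}}^p.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_j$ be obtained by averaging $G$ on the cubes of the $j$-th dyadic subdivision of $S$. On each such cube $S'$ we have $|G_{j+1}-G_j|\lesssim\ell(S')^\sigma\inf_{S'}G^\sharp$. Since $\ell^{p_1}\subset\ell^{p_2}$,
$$\norm{G_{j+1}-G_j}_{L^{p_2}(S)}\lesssim(2^{-j}\ell(S))^{\sigma+\frac d{p_2}-\frac d{p_1}}\|G^\sharp\|_{L^{p_1}(S)}.$$
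Summing in $j$ gives \eqref{eqSobolev}. For \eqref{eqBeta}, take $p_2=p$ and $p_1<p$ close to $p$, and let $g=C\big(M((G^\sharp)^{p_1})\big)^{1/p_1}$, where $M$ is the non-centered maximal operator.

For \eqref{eqHardy}, let $y$ be a Lebesgue point of $G$ with $0<\rho:=\dist(y,\Omega)\le2\sqrt d$. Let $S$ be the cube of side $6\rho$ centered at $y$. Since $G$ vanishes on a fixed portion of $S$, we have $|G_S|\lesssim\rho^\sigma G^\sharp(y)$. Telescoping gives the same bound for $|G(y)-G_S|$. Finally, the sum of $\ell(Q)^{-\sigma p}$ over the cubes $Q\in\D$ with $y\in3Q$ is at most $C\rho^{-\sigma p}$. Hence the left-hand side of \eqref{eqHardy} is at most $C\|G^\sharp\|_{L^p}^p$.
\end{proof}

The next argument is a variant of those in \cite{HKT08,Zho15}.

\begin{lemma}\label{lemDensity}
Property (a) implies \eqref{eqDensity}.
\end{lemma}

\begin{proof}
Write $\mu(z,r):=r^{-d}|\Omega\cap B(z,r)|$ and $r_0:=\frac1{10}\min\{1,\diam\Omega\}$. Given $x\in\Omega$, take a compact connected set $\Gamma\subset\Omega$ with $x\in\Gamma$ and $\diam\Gamma\geq4r_0$. Let $\mu(r):=\inf_{z\in\Gamma}\mu(z,r)$.

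Fix $z\in\Gamma$ and $r\le r_0$, and choose $y\in\Gamma$ with $|y-z|=2r$. Let $f(\xi):=(\xi_1-z_1)^k\phi((\xi-z)/r)$, where $\phi\in C^\infty_c(B(0,1))$ equals $1$ on $B(0,\frac12)$. The derivatives of order $k$ of $f$ are bounded, $C/r$-Lipschitz and supported in $B(z,r)$. We split the outer integral of the norm into $B(z,2r)$ and dyadic annuli, and get
$$\norm{f}_{A^s_{p,q}(\Omega)}^p\lesssim r^{d-\sigma p}\Big(\mu(z,2r)+\mu(z,r)^{p/q}\sum_{i\geq2}2^{-i\kappa}\mu(z,2^ir)\Big),$$
where $\kappa:=\sigma p+\frac{dp}q-d>0$.

By (a), $f|_\Omega$ has an extension $V$ with $\norm{V}_{F^s_{p,q}}\lesssim\norm{f}_{A^s_{p,q}(\Omega)}$. The function $\partial_1^kV$ equals $k!$ on $\Omega\cap B(z,\frac r2)$ and vanishes on $\Omega\cap B(y,\frac r2)$. Thus \eqref{eqSobolev}, with $p_1=p$ and a cube of side $6r$, gives
$$\mu(r/2)^{p/p_2}\lesssim\mu(z,2r)+\mu(z,r)^{p/q}\sum_{i\geq2}2^{-i\kappa}\mu(z,2^ir).$$

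If $q<\infty$, we can choose $p_2>\max\{p,q\}$. Then $\mu(2r)\geq c\,\mu(r/2)^\gamma$ with $\gamma=\max\{p,q\}/p_2<1$ and $c$ independent of $\Gamma$. Since $\mu(r)=|B(0,1)|$ for small $r$, induction gives $\mu(r)\geq\min\{|B(0,1)|,c^{1/(1-\gamma)}\}$ for $r\le r_0$.

If $q=\infty$, we can choose $p_2=\infty$, and then $1\lesssim\sum_{i\geq1}2^{-i\kappa}\mu(z,2^ir)$. The tail of this series is uniformly small, so $\mu(z,2^{i_0}r)\gtrsim1$ for a fixed $i_0$. In both cases \eqref{eqDensity} follows.
\end{proof}

\section{Shvartsman's extension}\label{secExtension}

Let $\Omega$ satisfy \eqref{eqDensity}. Let $\W$ be a Whitney covering of $\overline\Omega^c$ by dyadic cubes, with a smooth partition of unity $\{\psi_W\}$ subordinated to $\{\frac98W\}$. We recall the following from \cite[Theorems 1.3 and 2.4, Remark 1.7 and Corollary 3.5]{Shv06}.

There is $\ell_0>0$ such that every $W\in\W$ with $\ell(W)\le\ell_0$ has an associated set $Y_W\subset10W\cap\Omega$ with $|Y_W|\approx|W|$, and these sets have bounded overlap. There are linear maps $P^n_W$ into $\mathcal P^n$ with
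$$\norm{f-P^n_Wf}_{L^p(Y_W)}\lesssim\inf_{P\in\mathcal P^n}\norm{f-P}_{L^p(Y_W)}.$$
The operator
$$\Lambda_nf:=f\chi_\Omega+\sum_{\ell(W)\le\ell_0}\psi_WP^n_Wf$$
is bounded from $L^p(\Omega)$ to $L^p$, and from $F^t_{p,q}(\Omega)$ to $F^t_{p,q}$ for $0<t<n+1$. Moreover, $\norm{h}_{F^\sigma_{p,q}(\Omega)}$ is comparable to
$$\norm{h}_{L^p(\Omega)}+\norm{\left(\int_0^1\left(r^{-\sigma-d}\inf_c\int_{\Omega\cap B(\cdot,r)}|h-c|\right)^q\frac{dr}r\right)^{\frac1q}}_{L^p(\Omega)}.$$
Taking $c=h(x)$ at the point $x$ and using H\"older's inequality, we obtain
\begin{equation}\label{eqLambda0}
\norm{\Lambda_0\nabla^kf}_{F^\sigma_{p,q}}\lesssim\norm{f}_{A^s_{p,q}(\Omega)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theoExtension}]
Assume that $\theta_m\le1$. Let $\tau:=\min\{\frac\sigma2,\frac1{2mp}\}$ and $t:=s-\tau>k$. Let $f\in A^s_{p,q}(\Omega)\cap F^t_{p,q}(\Omega)$ with $\norm{f}_{A^s_{p,q}(\Omega)}=1$, and set
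$$V:=\Lambda_kf,\qquad G:=\Lambda_0\nabla^kf,\qquad H:=\nabla^kV-G.$$
Then $H\in F^{\sigma-\tau}_{p,q}$, and $H=0$ on $\Omega$. By \eqref{eqLifting} and \eqref{eqLambda0}, it is enough to bound the norm of $H$ in $F^\sigma_{p,q}$.

Let $\beta$ and $g$ be associated with $G$ as in \eqref{eqBeta}, so that $\norm{g}_{L^p}\lesssim1$. For $Q\in\D$, let $\Pi_Q\in\mathcal P^k$ satisfy $\nabla^k\Pi_Q=G_{\wt Q}$. Define
$$\Delta(Q):=\ell(Q)^{-s}E(f-\Pi_Q,Q),\qquad\eta(Q):=\ell(Q)^{-\sigma}\norm{H}_{L^p(3Q)}.$$
Applying \eqref{eqPoincare} to $V-\Pi_Q$, we get
\begin{equation}\label{eqDeltaByH}
\Delta(Q)\lesssim\eta(Q)+\beta(Q).
\end{equation}

\medskip
First we bound $H$ in terms of $\Delta$. Call $W'\in\W$ a neighbor of $W$ if $\frac98W'\cap\frac98W\neq\emptyset$. Let $\W_1$ consist of the cubes of $\W$ whose side is below a small constant. If this constant is small enough, the neighbors $W'$ of any $W\in\W_1$ have $\ell(W')\le\ell_0$, and there is $W^*\in\D$ with $\ell(W^*)\approx\ell(W)$ and $10W'\subset3W^*$ for all of them. Each cube of $\D$ equals $W^*$ for boundedly many $W$.

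Given $W\in\W_1$, choose $P\in\Pi_{W^*}+\mathcal P^{k-1}$ with $\norm{f-P}_{L^p(\wt{W^*})}=\ell(W^*)^s\Delta(W^*)$. On $\frac98W$ we have
$$H=\nabla^k\sum_{W'}\psi_{W'}\left(P^k_{W'}f-P\right)-\sum_{W'}\psi_{W'}\left(P^0_{W'}\nabla^kf-G_{\wt{W^*}}\right).$$
The two differences have norms in $L^p(Y_{W'})$ at most $C\ell(W)^s\Delta(W^*)$ and $C\ell(W)^\sigma\beta(W^*)$, respectively. By \eqref{eqRemez}, it follows that $|H|+\ell(W)|\nabla H|\le\lambda_W\ell(W)^\sigma$ on $\frac98W$, with
\begin{equation}\label{eqHByDelta}
\lambda_W^p|W|\lesssim\Delta(W^*)^p+\beta(W^*)^p\lesssim\Delta(W^*)^p+\int_Wg^p.
\end{equation}
For $W\notin\W_1$, the function $H$ vanishes on $\frac98W$ unless $\ell(W)\approx1$. By \eqref{eqRemez}, the same pointwise bound holds for these cubes, with $\sum_{W\notin\W_1}\lambda_W^p|W|\lesssim\norm{f}_{W^{k,p}(\Omega)}^p\le1$.

\medskip
Next we use the hypothesis. Let $R\in\D_i$, and let $Q\subset2R$ belong to $\D_{i+m}$ or $\D_{i+2m}$. Then $\beta(Q)\le C_m\beta(R)$ and
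$$\ell(Q)^{-s}E(\Pi_Q-\Pi_R,Q)\lesssim\ell(Q)^{-\sigma}|Q|^{1/p}|G_{\wt Q}-G_{\wt R}|\le C_m\beta(R).$$
We apply \eqref{eqThree} to $u=f-\Pi_R$, and then \eqref{eqDeltaByH} to the right-hand side. This gives
\begin{equation}\label{eqThreeSource}
\sum_{Q\in\D_{i+m}(R)}\Delta(Q)^p\le C\theta_m^p\Bigg(\eta(R)^p+\sum_{Q\in\D_{i+2m}(2R)}\eta(Q)^p\Bigg)+C_m\beta(R)^p.
\end{equation}

\medskip
Finally we absorb the terms containing $\eta$. For $0<\delta<1$, consider the weight $\omega(Q):=\min\{1,(\ell(Q)/\delta)^{\tau p}\}$. It changes by a factor of at most $2$ over $2m$ generations. Let
$$X:=\sum_{W\in\W}\omega(W)\lambda_W^p|W|,\qquad Y:=\sum_{Q\in\D}\omega(Q)\eta(Q)^p.$$
The sum $Y$ is finite by \eqref{eqHardy}, applied to $H$ with smoothness $\sigma-\tau$. If $Q\in\D$ and $3Q$ meets $W$, then $\ell(Q)\gtrsim\ell(W)$. Since $\tau\le\sigma/2$, the quantity $\omega(Q)\ell(Q)^{-\sigma p}$ decreases geometrically as $\ell(Q)$ grows. As $H=0$ almost everywhere on $\overline\Omega$, we conclude that $Y\lesssim X$.

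Let $\mathcal R$ be the set of $m$-th dyadic ancestors of the cubes $W^*$ with $\ell(W^*)\le2^{-m}$. We multiply \eqref{eqThreeSource} by $\omega(R)$ and sum over $R\in\mathcal R$. Each $\eta(Q)$ appears at most $1+2^d$ times. Every $R\in\mathcal R$ arises from a cube $W\subset3R$ with $|R|\le C_m|W|$, and different $R$ arise from different $W$. So \eqref{eqBeta} gives
$$\sum_{R\in\mathcal R}\beta(R)^p\le C_m\sum_W\int_Wg^p\le C_m.$$
The cubes $W^*$ with $\ell(W^*)>2^{-m}$ satisfy $\Delta(W^*)\le C_m\norm{f}_{W^{k,p}(\wt{W^*})}$, so they contribute at most $C_m$ in total. Together with \eqref{eqHByDelta}, this yields
$$Y\le CX\le C'\theta_m^pY+C_m,$$
where $C'$ depends only on $d,s,p$ and $c_0$.

Choose $\theta_*\le1$ with $C'\theta_*^p\le\frac12$. Then $Y\le C_m$, and hence $X\le C_m$, uniformly in $\delta$. Letting $\delta\to0$, we get $\sum_W\lambda_W^p|W|\le C_m$. Now \eqref{eqAtoms} applies to $H=\sum_W\psi_WH$ and gives $\norm{H}_{F^\sigma_{p,q}}\le C_m$.
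\end{proof}

\section{Test functions}\label{secTest}

Let $\Omega$ satisfy \eqref{eqDensity}, and write $O_j:=\Omega_{2^{-j-1}}$. For each $j\geq0$, choose functions $\varphi_Q\in C^\infty_c(3Q)$, $Q\in\D_j$, with $|\nabla^n\varphi_Q|\lesssim2^{jn}$ and $\sum_Q\varphi_Q=1$ on $O_j$. Given $u\in L^p(\Omega)$, let $P_Q\in\mathcal P^{k-1}$ attain the infimum in $E(u,Q)$, and define
$$T_ju:=\sum_{Q\in\D_j}\varphi_QP_Q.$$
A function given only on $\wt R$ is extended by zero. We write $Q^\circ$ for the third dyadic ancestor of $Q$.

\begin{lemma}\label{lemSmoothing}
For $j\geq3$, $Q\in\D_j$ and $0\le n\le k+1$, we have
\begin{equation}\label{eqSmoothing}
|\nabla^n(T_ju-P_Q)|+|\nabla^n(T_{j-1}u-P_Q)|\lesssim2^{j(n+d/p)}E(u,Q^\circ)\quad\text{on }O_j\cap2Q.
\end{equation}
Consequently, if $R\in\D_i$ and $j\geq i+10$, each of the quantities
\begin{gather*}
2^{-jn}\norm{\nabla^n(T_ju-T_{j-1}u)}_{L^p(O_j\cap\frac32R)}\quad(0\le n\le k+1),\\
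2^{-jn}\norm{\nabla^nT_ju}_{L^p(O_j\cap\frac32R)}\quad(n=k,k+1),\qquad\norm{u-T_ju}_{L^p(\Omega\cap\frac32R)}
\end{gather*}
is at most $C2^{-js}N_{j-3}(u,2R)$.
\end{lemma}

\begin{proof}
On $O_j$, both differences in \eqref{eqSmoothing} have the form $\sum_{Q'}\varphi_{Q'}(P_{Q'}-P_Q)$. If $Q'\in\D_j\cup\D_{j-1}$ and $3Q'$ meets $2Q$, then $3Q'\subset3Q^\circ$. Hence $\norm{P_{Q'}-P_{Q^\circ}}_{L^p(\wt{Q'})}\le2E(u,Q^\circ)$, and \eqref{eqSmoothing} follows from \eqref{eqRemez}. For the other bounds we sum over the cubes $Q$ such that $2Q$ meets $\frac32R$. These satisfy $Q^\circ\subset2R$.
\end{proof}

\begin{proposition}\label{propNecessity}
Assume (a). There is $\varepsilon>0$ such that, for all $R\in\D_i$, $u\in L^p(\wt R)$ and $i\le j\le b$,
\begin{gather}
\sum_{l=i}^bN_l(u,\tfrac32R)^p\lesssim N_i(u,R)^p+N_b(u,2R)^p,\label{eqSum}\\
N_j(u,R)^p\lesssim2^{-\varepsilon\min\{j-i,\,b-j\}}\big(N_i(u,R)^p+N_b(u,2R)^p\big).\label{eqDecay}
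\end{gather}
\end{proposition}

\begin{proof}
We omit $u$ from the notation. The main step is the following inequality, for $i+7\le a\le b$:
\begin{equation}\label{eqCaccioppoli}
\sum_{l=a}^bN_l(R)^p\lesssim N_a(2R)^p+N_b(2R)^p+2^{(i-a)\sigma p}\sum_{l=a}^bN_l(2R)^p.
\end{equation}

To prove it, let $i+10\le a\le b$ for the moment. Take $\phi\in C^\infty_c(\frac32R)$ with $\phi=1$ near $\frac54R$ and $|\nabla^n\phi|\lesssim2^{in}$. Take also smooth functions $\zeta_l$ supported in $O_l$, with $0\le\zeta_l\le1$, $\zeta_l=1$ on $O_{l+2}$ and $|\nabla\zeta_l|\lesssim2^l$. Our test function is
$$v:=\phi\,(T_bu-T_au)\in C^\infty_c(\R^d).$$
Write $[\nabla^k,\phi]h:=\nabla^k(\phi h)-\phi\nabla^kh$. On $\Omega$, the tensor $\nabla^kv$ coincides with
$$G:=\phi\,\zeta_b\nabla^kT_bu-\phi\,\zeta_a\nabla^kT_au+\sum_{l=a+1}^b\zeta_l\,[\nabla^k,\phi](T_lu-T_{l-1}u).$$
Observe that the intermediate scales appear only in terms where a derivative falls on $\phi$.

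By Lemma \ref{lemSmoothing} and \eqref{eqOneScale}, the first two terms of $G$ have norms in $F^\sigma_{p,q}$ at most $CN_{b-3}(2R)$ and $CN_{a-3}(2R)$. The $l$-th term of the sum has norm at most $C2^{i-l}N_{l-3}(2R)$. Lemma \ref{lemSmoothing} also gives
$$\norm{\phi\,(T_lu-T_{l-1}u)}_{W^{k,p}(\Omega)}\lesssim2^{-l\sigma}N_{l-3}(2R).$$
Using \eqref{eqEasy} with smoothness $\sigma$ for the components of $G$, we obtain
$$\norm{v}_{A^s_{p,q}(\Omega)}+\norm{G}_{F^\sigma_{p,q}}\lesssim Z:=N_{a-3}(2R)+N_{b-3}(2R)+\sum_{l=a+1}^b2^{(i-l)\sigma}N_{l-3}(2R).$$
By (a), there is $V$ with $V=v$ on $\Omega$ and $\norm{V}_{F^s_{p,q}}\lesssim Z$. Then $H:=\nabla^kV-G$ vanishes on $\Omega$, and $\norm{H}_{F^\sigma_{p,q}}\lesssim Z$.

Let $c=c(d)$ be large, and let $Q\in\D_l(R)$ with $a+c\le l\le b$. Then $\phi=\zeta_a=1$ near $3Q$. Therefore $V+T_au=T_bu$ on $\wt Q$, and
$$\nabla^k(V+T_au)=H+\zeta_b\nabla^kT_bu\qquad\text{on }3Q.$$
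By \eqref{eqPoincare},
$$E(u,Q)\lesssim\norm{u-T_bu}_{L^p(\wt Q)}+2^{-lk}\norm{H}_{L^p(3Q)}+2^{-lk}\norm{\zeta_b\nabla^kT_bu}_{L^p(3Q)}.$$
We multiply by $2^{ls}$, raise to the power $p$, and sum over $Q$ and $l$. The terms with $H$ are controlled by \eqref{eqHardy}, and the others by Lemma \ref{lemSmoothing}. The result is
$$\sum_{l=a+c}^bN_l(R)^p\lesssim Z^p+\sum_{l\le b}\left(2^{(l-b)sp}+2^{(l-b)\sigma p}\right)N_{b-3}(2R)^p\lesssim Z^p.$$
Now replace $a,b$ by $a+3,b+3$, and apply H\"older's inequality to the sum in $Z$. The missing levels $a\le l<a+c+3$ satisfy $N_l(R)\lesssim N_a(R)$ by \eqref{eqTrivial}. This proves \eqref{eqCaccioppoli}.

\medskip
From now on we count levels from that of $R$, so that $i=0$. Let $\kappa:=2^{-sp-1}$, and fix a large $a_0$. Suppose that $a_0\le a\le b$, $\lambda\geq1$ and $\lambda':=\lambda+2^{2+a_0-a}\le2$. We apply \eqref{eqCaccioppoli} to the cubes of $\D_{a-a_0}$ that meet $\lambda R$. Their doubles lie in $\lambda'R$ and have overlap at most $2^d$. If $a_0$ is large enough, adding these inequalities gives
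\begin{equation}\label{eqDilates}
\sum_{l=a}^bN_l(\lambda R)^p\le C\big(N_a(\lambda'R)^p+N_b(\lambda'R)^p\big)+\kappa\sum_{l=a}^bN_l(\lambda'R)^p.
\end{equation}
Set $a_1:=a_0+4$.

For $a\geq a_1$, let $\Phi_a:=\sum_{l=0}^bN_l\big((2-2^{3+a_0-a})R\big)^p$. We bound the levels $l\le a$ by \eqref{eqTrivial} and the remaining ones by \eqref{eqDilates}, and get
$$\Phi_a\le C2^{asp}N_0(R)^p+CN_b(2R)^p+\kappa\Phi_{a+1}.$$
The sequence $\Phi_a$ is bounded and $\kappa2^{sp}=\frac12$. Iterating, we obtain $\Phi_{a_1}\lesssim N_0(R)^p+N_b(2R)^p$, which is \eqref{eqSum}.

If $j\le a_1$, then \eqref{eqDecay} follows from \eqref{eqSum}. Otherwise let $a_2:=\max\{a_1,2j-b\}$, and for $a_2\le a\le j$ set
$$S_a:=\sum_{l=a}^{2j-a}N_l\big((1+2^{3+a_0-a})R\big)^p.$$
For $a<j$, the first and last terms of $S_a$ add up to at most $S_a-S_{a+1}$. Thus \eqref{eqDilates} gives $S_{a+1}\le C(S_a-S_{a+1})+\kappa S_a$, that is,
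$$S_{a+1}\le\frac{C+\kappa}{C+1}\,S_a.$$
Hence $N_j(R)^p\le S_j\le2^{-\varepsilon(j-a_2)}S_{a_2}$ for some $\varepsilon>0$. Since $j-a_2=\min\{j-a_1,b-j\}$ and $S_{a_2}$ is bounded by \eqref{eqSum}, we obtain \eqref{eqDecay}.
\end{proof}

\section{Proof of the main results}\label{secMain}

\begin{proof}[Proof of Theorem \ref{theoMain}]
If (a) holds, Lemma \ref{lemDensity} gives \eqref{eqDensity}, and \eqref{eqDecay} with $j=i+m$ and $b=i+2m$ gives (c). Clearly (c) implies (b). If (b) holds, then Theorem \ref{theoExtension} applies to every $f\in F^s_{p,q}(\Omega)$, and together with \eqref{eqEasy} it gives (a).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{coroStable} and \ref{coroEquality}]
Condition (c) does not contain $q$. For $k<t<k+1$, the definition gives $\theta_m(\Omega,t,p)\le2^{m|t-s|}\theta_m(\Omega,s,p)$, so (c) is open in $s$. This proves Corollary \ref{coroStable}.

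If the Banach spaces $A^s_{p,q}(\Omega)$ and $F^s_{p,q}(\Omega)$ coincide as sets, then (a) holds by \eqref{eqEasy} and the open mapping theorem, and the inclusion is obvious. The converse is Theorem \ref{theoExtension}.
\end{proof}

In the remaining proofs $k=1$. The polynomials $P_Q$ are then constants, and under \eqref{eqDensity} we have
\begin{equation}\label{eqPairs}
E(u,Q)^p\approx|Q|^{-1}\int_{\wt Q}\int_{\wt Q}|u(x)-u(y)|^p\,dx\,dy.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theoCapacity}]
Assume (a). If $r\gtrsim\rho$, then \eqref{eqCapacity} is trivial, because its left-hand side is at most $Cr^{-sp}|K_1|$. Otherwise choose levels $i\le j\le b$ with $2^{-i}\approx\rho$, $2^{-j}\approx r$ and $2^{-b}\approx\delta$. We arrange that $3R\subset B$ for all $R\in\D_i$ meeting $\frac12B$, that $r\le2^{-j}$, and that $3Q\subset\Omega_\delta$ for all $Q\in\D_b$.

Let $w$ be admissible for the capacity, with $0\le w\le1$. By \eqref{eqPairs}, the left-hand side of \eqref{eqCapacity} is at most $C\sum_RN_j(w,R)^p$, where the sum is over boundedly many cubes $R$ as above. For each of them,
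$$N_i(w,R)^p\lesssim\rho^{-sp}|\Omega\cap B\setminus K_0|,\qquad N_b(w,2R)^p\lesssim\delta^{-\sigma p}\int_{\Omega_\delta\cap B}|\nab\mkern0mu w|^p,$$
the second bound by \eqref{eqPoincare}. So \eqref{eqCapacity} follows from \eqref{eqDecay}.

Conversely, assume \eqref{eqDensity} and \eqref{eqCapacity}. We estimate $\theta_m$ for large $m$. Both conditions persist when $\Omega$ is dilated by a factor larger than $1$, so we may take $\ell(R)=1$. Subtracting a constant, we may also assume that $\norm{u}_{L^p(\wt R)}=N_0(u,R)$. Put
$$w:=T_{2m+3}u,\qquad\delta:=2^{-2m-4},\qquad r:=4\sqrt d\,2^{-m},\qquad\rho:=\tfrac18.$$
By Lemma \ref{lemSmoothing} and \eqref{eqTrivial},
\begin{equation}\label{eqW}
\begin{gathered}
N_m(u,R)\le N_m(w,R)+C2^{-ms}N_{2m}(u,2R),\\
\norm{w}_{L^p(\Omega\cap\frac32R)}\lesssim N_0(u,R),\qquad\delta^{-\sigma}\norm{\nabla w}_{L^p(\Omega_\delta\cap\frac32R)}\lesssim N_{2m}(u,2R).
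\end{gathered}
\end{equation}
Choose boundedly many balls $B\subset\frac32R$ of radius $\rho$, centered in $\Omega$, so that each $\wt Q$ with $Q\in\D_m(R)$ lies in some $\frac12B$. By \eqref{eqPairs}, it suffices to estimate
$$I:=r^{-d-sp}\iint_{x,y\in\Omega\cap\frac12B,\ |x-y|<r}|z(x)-z(y)|^p\,dx\,dy,$$
where $z$ is the positive or the negative part of $w$.

Consider the intervals $J_{\nu,h}:=[h2^\nu,(h+1)2^\nu]$, with integers $\nu$ and $1\le h\le2^{3m}$. If $z(x)-z(y)>2^{3-3m}z(x)$, then the upper half of $[z(y),z(x)]$ contains one of these intervals with $2^\nu\geq(z(x)-z(y))/8$. Hence, whenever $z(x)\geq z(y)$,
$$|z(x)-z(y)|^p\lesssim2^{-3mp}z(x)^p+\sum_{J_{\nu,h}\subset[z(y),z(x)]}2^{\nu p}.$$
For each $(\nu,h)$ we apply \eqref{eqCapacity} to compact sets which exhaust $\{z\le h2^\nu\}$ and $\{z\geq(h+1)2^\nu\}$ in $\Omega\cap B$. The capacity is at most $2^{-\nu p}$ times the integral of $|\nabla z|^p$ over the part of $\Omega_\delta\cap B$ where $z$ lies in the interior of $J_{\nu,h}$. A number is interior to at most $3m+1$ of the intervals. Moreover,
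$$\sum_{\nu,h}2^{\nu p}\,|\{z>h2^\nu\}\cap\Omega\cap B|\lesssim\sum_hh^{-p}\int_{\Omega\cap B}z^p\lesssim\int_{\Omega\cap B}z^p.$$
Therefore
$$I\lesssim2^{-\varepsilon m}\left(m\,\delta^{-\sigma p}\int_{\Omega_\delta\cap B}|\nabla w|^p+\int_{\Omega\cap B}|w|^p\right)+2^{(s-3)mp}\int_{\Omega\cap B}|w|^p.$$
By \eqref{eqW}, $\theta_m^p\lesssim m2^{-\varepsilon m}+2^{-mp}$. So (b) holds, and (a) follows from Theorem \ref{theoMain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoPoints}]
Assume (a). By Corollary \ref{coroStable}, (a) also holds with $q=p$ for some smoothness $t<s$ with $t>\max\{1,d/p\}$. In this part of the proof, $N_j$ is defined with $t$ in place of $s$.

Let $r:=|x-y|$ and let $L$ be large. Let $w$ be admissible for the capacity in \eqref{eqPoints}, with $0\le w\le1$. Choose $R\in\D_i$ with $x\in R$, $\ell(R)\approx Lr$ and $3R\subset B(x,Lr)$. Choose $b$ with $2^{-b}\approx\delta$ and $2\sqrt d\,2^{-b}<\delta/2$.

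The best constants $P_Q$ for $w$ equal $0$ and $1$ on the cubes of $\D_b$ that contain $x$ and $y$, respectively. We compare these constants along the dyadic ancestors of the two cubes, up to side-length comparable to $r$. Using then \eqref{eqSum} and \eqref{eqPoincare}, we get
\begin{align*}
1&\lesssim\sum_{2^{-b}\le2^{-j}\lesssim r}2^{-j(t-d/p)}N_j(w,\tfrac32R)\\
&\lesssim r^{t-d/p}\left((Lr)^{d/p-t}+\delta^{1-t}\norm{\nabla w}_{L^p(\Omega_\delta\cap B(x,Lr))}\right),
\end{align*}
with constants independent of $L$. For large $L$ the first term is absorbed, and \eqref{eqPoints} follows.

Conversely, assume \eqref{eqDensity} and \eqref{eqPoints}. Increasing $t$ weakens \eqref{eqPoints}, so we may suppose that $tp>d$. As in the previous proof, let $\ell(R)=1$, let $m$ be large, and put $w:=T_{2m+3}u$ and $\delta:=2^{-2m-4}$. For $Q\in\D_m(R)$ define
$$\Sigma_Q^p:=\sum_{Q'\in\D_{2m}(L'Q)}E(u,Q')^p,$$
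where $L'$ is a large multiple of $L$.

Let $x,y\in\wt Q$. By \eqref{eqSmoothing}, the oscillation of $w$ on $B(x,\delta)$ and on $B(y,\delta)$ is at most $C\delta^{-d/p}\Sigma_Q$. Also, the norm of $\nabla w$ in $L^p(\Omega_\delta\cap B(x,L|x-y|))$ is at most $C\delta^{-1}\Sigma_Q$. Suppose that $|w(x)-w(y)|$ exceeds a large multiple of $\delta^{-d/p}\Sigma_Q$. Then $|x-y|>\delta$, and an affine function of $w$ with slope at most $2/|w(x)-w(y)|$ in absolute value is admissible in \eqref{eqPoints}. In either case,
$$|w(x)-w(y)|^p\lesssim(2^{-m}/\delta)^{tp-d}\,\delta^{-d}\,\Sigma_Q^p.$$
By \eqref{eqPairs}, $E(w,Q)\lesssim2^{mt}\Sigma_Q$. Summing over $Q$ gives $N_m(w,R)\lesssim2^{m(t-s)}N_{2m}(u,2R)$. Together with the first line of \eqref{eqW}, this shows that $\theta_m\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroChains}]
Write $r:=|x-y|$. Take a chain $x=x_0,\dots,x_n=y$ in $\Omega\cap B(x,Lr)$ with steps of length at most $\delta/2$ and with $n$ minimal, so that $n\lesssim(r/\delta)^D$. By minimality, the balls $B(x_i,\delta)$ have bounded overlap. They lie in $U:=\Omega_\delta\cap B(x,(L+1)r)$.

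Let $w$ be admissible in $U$. We compare its means on the consecutive balls $B(x_i,\delta/2)$ by the Poincar\'e inequality. H\"older's inequality then gives
$$1\lesssim\delta^{1-d/p}n^{1-1/p}\norm{\nabla w}_{L^p(U)}.$$
This is \eqref{eqPoints} with $tp=d+D(p-1)$, and the first assertion follows.

Now assume \eqref{eqPoints}, where we may take $t\geq1$. Let $\lambda$ be the distance between the two closed balls in the path metric of $U:=\Omega_\delta\cap B(x,Lr)$. It is finite because the capacity is positive. Let $w$ be the path distance to the first ball, divided by $\lambda$ and truncated at $1$. Testing \eqref{eqPoints} with $w$ gives
$$\delta^{(t-1)p}r^{d-tp}\lesssim r^d\lambda^{-p},$$
that is, $\lambda\lesssim\delta(r/\delta)^t$. We take points at spacing $\delta$ along an almost shortest path, and move each of them to a point of $\Omega$ at distance less than $\delta$. This produces a chain with at most $C(r/\delta)^t$ steps of length at most $3\delta$. Hence $\Omega$ has chains of dimension $t<s$.
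\end{proof}

\appendix
\section{Domains with a slit}

Let $d=2$, $k=1$ and $\sigma p>1$. Consider the slit disk and the slit annulus
$$\Omega^{(1)}:=B(0,2)\setminus\big([0,2)\times\{0\}\big),\qquad\Omega^{(2)}:=\Omega^{(1)}\setminus\overline B(0,1).$$
Each differs from a smooth domain by a null set, so both satisfy (a).

On $\Omega^{(2)}$, the polar angle belongs to $A^s_{p,q}(\Omega^{(2)})$, since its gradient extends smoothly to the closed annulus. It jumps across the slit, so it is not in $F^t_{p,q}(\Omega^{(2)})$ for any $t>1$.

On the other hand, $A^s_{p,q}(\Omega^{(1)})=F^s_{p,q}(\Omega^{(1)})$. Indeed, let $f\in A^s_{p,q}(\Omega^{(1)})$. By \eqref{eqLambda0}, $\nabla f$ is the restriction of some $G\in F^\sigma_{p,q}$. By \cite{Pra19}, the restrictions of $f$ to the two half-disks extend to functions of $F^s_{p,q}$. Let $f_+$ and $f_-$ be their traces on the horizontal diameter. Since $\sigma p>1$, the derivatives of $f_+$ and $f_-$ both equal the trace of the first component of $G$. As $f_+=f_-$ on $(-2,0)$, they agree on the whole diameter. Hence $f\in W^{1,p}(B(0,2))$ with gradient $G$, and so $f\in A^s_{p,q}(B(0,2))=F^s_{p,q}(B(0,2))$.

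Near each of its boundary points, $\Omega^{(2)}$ is diffeomorphic to a piece of $\Omega^{(1)}$. Therefore the equality of $A^s_{p,q}(\Omega)$ and $F^s_{p,q}(\Omega)$ as sets cannot be described by a local condition on the boundary that is invariant under diffeomorphisms. By Theorem \ref{theoMain}, the equivalence of their norms is governed by an inequality on small cubes.

\end{document}
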